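# All local conservation laws of the extended (2+1)-dimensional Jaulent–Miodek equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local conservation laws of the extended (2+1)-dimensional Jaulent–Miodek equation, with no restriction on their order, whenever its two dispersion coefficients are nonzero. The main step is a sharp order bound for a class of KP-type equations with three arbitrary functions: every adjoint symmetry of a nonlinear member has weighted order at most three. For the Jaulent–Miodek equation we then solve the determining equations completely. The result contains a conservation law missing from the known low-order classification. We also give the exceptional symmetries and two families of exact solutions.

## 1. Introduction

Conservation laws of nonlinear evolution equations are usually computed by fixing the order of a multiplier and solving the determining equations. Such a computation leaves open whether further laws occur at higher order.

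We settle this question for the extended (2+1)-dimensional Jaulent–Miodek equation
$$u_{xt}-\alpha u_{xxxx}+\beta u_x^2u_{xx}-u_{xx}u_y+\gamma u_xu_{xy}+\lambda u_{yy}+\delta u_{xx}=0,\qquad \alpha\lambda\ne0. \tag{1}$$
Models of this type were derived from the Jaulent–Miodek hierarchy in [2], and their multiple kinks were studied in [3,4]. Li, Liu and Xin [1] gave the Lie symmetries of Eq. (1) for generic coefficients, exact solutions, and a conserved vector containing an undetermined solution of the adjoint equation.

The substitution $u=w(x,y,-\alpha t)+\delta y$ turns Eq. (1) into
$$\Delta\equiv w_{xt}+w_{xxxx}+\sigma w_{yy}+(sw_x^2+aw_y)w_{xx}+bw_xw_{xy}=0, \tag{2}$$
where $(a,b,s,\sigma)=(1,-\gamma,-\beta,-\lambda)/\alpha$. Thus $a\sigma\neq0$, $b=-\gamma a$ and $s\sigma=\beta\lambda a^2$. Eq. (2) belongs to the class
$$\Delta\equiv w_{xt}+w_{xxxx}+\sigma w_{yy}+\big(f(w_x)+g(w_x)w_y\big)w_{xx}+h(w_x)w_{xy}=0, \tag{3}$$
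where $\sigma\ne0$, the functions $f,g,h$ are smooth, and $(f',g,h')\not\equiv0$. This class also contains the potential forms of the KP, generalized KP and modified KP equations.

The closest earlier work is by Anco, Gandarias and Recio [5,6,7], who classified low-order conservation laws for the power-law members of (3). In [7] they treat multipliers of order at most three, in particular for Eq. (2) with $s\neq0$. Serwa's recent classification for a fifth-order KP family [8] also assumes a bound on the order. To our knowledge, multipliers of higher order have not been excluded for (2) or (3).

Our main results are the following.

- Every local conservation law of Eq. (3) has a multiplier of weighted order at most three (Theorem 1 and Corollary 1). So the order restriction in [6,7] loses nothing, whatever the power.
- Theorem 3 lists all local conservation laws of Eq. (1). One of them, at $\gamma=-1$, $2\beta\lambda=1$, is absent from the list in [7].

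The proof uses two known ideas. One is the recursion for the coefficients of a formal symmetry; see [9] for 2+1 dimensions. The other is the three-wave resonance condition of Zakharov and Schulman [10], with their parametrization of the KP resonances. We derive a resonance condition for arbitrary smooth local functions. Locality then bounds the order, even in the integrable cases.

Section 2 proves the order bound and finds the symmetries. Section 3 gives reductions and exact solutions. Section 4 classifies the conservation laws, and Section 5 concludes.

## 2. Symmetries and adjoint symmetries of the extended (2+1)-dimensional Jaulent–Miodek equation

Write $U=w_x$ and $V=w_y$. The linearization of Eq. (3) is
$$\ell=D_xD_t+D_x^4+\sigma D_y^2+(f+gV)D_x^2+hD_xD_y+\big((f'+g'V)U_x+h'U_y\big)D_x+gU_xD_y,$$
and its adjoint is $\ell^*=\ell+(2g-h')(U_yD_x-U_xD_y)$. Symmetry characteristics and adjoint symmetries are therefore the solutions of
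$$LQ=0\ \text{ on }\ \Delta=0,\qquad L=\ell+\kappa(U_yD_x-U_xD_y), \tag{4}$$
with $\kappa=0$ and $\kappa=2g-h'$ respectively.

For $J=(J_1,J_2,J_3)$ put $D^J=D_x^{J_1}D_y^{J_2}D_t^{J_3}$ and $w_J=D^Jw$. Both have *weight* $|J|=J_1+2J_2+3J_3$. After eliminating $w_{yy}$ and its derivatives, the *internal coordinates* on the equation are $x,y,t$ and the $w_J$ with $J_2\le1$. We write $\partial_J=\partial/\partial w_J$.

All functions are smooth and depend on finitely many coordinates, each ranging over an open interval. The condition $(f',g,h')\not\equiv0$ refers to the interval of $w_x$. The *weighted order* of a function is the largest weight of a $w_J$ on which it depends.

**Theorem 1.** *For Eq. (3), every solution of (4) has weighted order at most three. It therefore depends only on*
$$x,\ y,\ t,\ w,\ w_x,\ w_y,\ w_t,\ w_{xx},\ w_{xy},\ w_{xxx}.$$

The proof uses two filtrations. Put $d=0$ if $(g,h')\not\equiv0$, and $d=1$ otherwise. For $m\ge0$:

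- $\mathcal F_m$ consists of the functions $\varphi$ with $\partial_K\varphi=0$ for $|K|>m-d$.
- $\mathcal P_m$ consists of the polynomials of total weight at most $m$ in the $w_K$, $K\neq0$, with coefficients depending on $x,y,t,w$.

Both spaces are zero for $m<0$. Let $\mathcal G$ stand for $\mathcal F$ in the case of Eq. (3), or for $\mathcal P$ in the case of Eq. (2). Then:

(a) $\mathcal G_m\mathcal G_{m'}\subset\mathcal G_{m+m'}$ and $D^J\mathcal G_m\subset\mathcal G_{m+|J|}$.

(b) If $D_x\varphi\in\mathcal G_{m+1}$ with $m\ge0$, then $\varphi\in\mathcal G_m$. If $D_x\varphi=0$, then $\varphi=\varphi(y,t)$.

Property (a) holds because the nonlinear terms of (3) have weighted order at most three and Eq. (2) is homogeneous of weight four. For (b), note that $D_x$ simply shifts the internal coordinates, so that
$$\partial_K\varphi=\sum_{i\ge0}(-D_x)^i\,\partial_{K+(i+1,0,0)}(D_x\varphi).$$

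We say that an operator $B=\sum B_JD^J$ has *degree* $m$ if $B_J\in\mathcal G_{m-|J|}$ for all $J$. By (a), degrees add under composition. Both $\ell$ and $L$ have degree 4. Replacing $(D_x,D_y,D_t)$ by $\mathbf k=(\xi,\eta,\tau)$, their common part of weight four is
$$P(\mathbf k)=\xi\tau+\xi^4+\sigma\eta^2 .$$

Let $Q$ solve (4) and have weighted order $n\geq 1$. Off the equation, $LQ=R\Delta$ for some differential operator $R$. Linearizing this identity and restricting to the equation gives
$$LS+M=R\ell,\qquad S=\sum_J(\partial_JQ)D^J,\qquad M=\sum_{J,K}(D^JQ)(\partial_KL_J)D^K. \tag{5}$$
Only terms with $|K|\le3$ occur in $M$. Let $S_j$ be the part of $S$ with $|J|=j$, regarded as a polynomial in $\mathbf k$. It has degree at most one in $\eta$.

**Lemma 1.** *The operators $S$ and $R$ have degree $n$ and the same leading part $S_n$, whose coefficients depend only on $y,t$. For Eq. (2), $Q\in\mathcal P_n$.*

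*Proof.* Put $N=R-S$, so that $LS-S\ell+M=N\ell$. The left side has weight at most $n+3$, hence $N_j=0$ for $j\ge n$. For $1\le j\le n$, the terms of weight $j+3$ do not involve $M$, and they give
$$(\tau+4\xi^3)\,D_xS_j-P\,N_{j-1}=E_j. \tag{6}$$
Here $D_x$ acts on coefficients, and $E_j$ is the part of weight $j+3$ of $S_{>j}\ell-LS_{>j}+N_{\ge j}\ell$.

The first term in (6) has degree at most one in $\eta$, while $P$ has degree two. So the left side is an injective linear function, with constant coefficients, of the pair $(D_xS_j,N_{j-1})$. The coefficients of this pair are therefore constant linear combinations of those of $E_j$.

Since $E_n=0$, we get $D_xS_n=0$. Suppose that $S_{>j}$ and $N_{\ge j}$ have degree $n$. Then the coefficients of $E_j$ lie in $\mathcal G_{n-j+1}$, and so do those of $N_{j-1}$ and $D_xS_j$. By (b), those of $S_j$ lie in $\mathcal G_{n-j}$. Downward induction covers all of $N$, and all of $S$ except $S_0=Q_w$.

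For $\mathcal G=\mathcal F$ we have $\partial_KQ_w=0$ when $|K|\ge n$, so $Q_w\in\mathcal F_n$. For $\mathcal G=\mathcal P$, the inclusions $\partial_JQ\in\mathcal P_{n-|J|}$, $J\ne0$, give $Q\in\mathcal P_n$, and hence $Q_w\in\mathcal P_n$. ∎

Choose $\omega\in\mathbb C$ with $\sigma\omega^2=3$, and put
$$\mathbf k(p,q)=\big(p-q,\ \omega(p^2-q^2),\ -4(p^3-q^3)\big),\qquad \phi(p,q)=S_n(\mathbf k(p,q)).$$
Then $P(\mathbf k(p,q))=0$ and $\mathbf k(p,q)+\mathbf k(q,r)=\mathbf k(p,r)$. The polynomial $\phi$ determines $S_n$. Indeed, $(p,q)\mapsto(-q,-p)$ reverses $\eta$ and fixes $\xi$ and $\tau$, which are algebraically independent.

**Lemma 2.** *Let $\Lambda=2gq+h'(p+r)$ if $d=0$, and $\Lambda=f'$ if $d=1$, with $f',g,h'$ evaluated at $U$. Then*
$$\Lambda\,[\phi(p,q)+\phi(q,r)-\phi(p,r)]+\kappa\,[(p-q)\phi(q,r)-(q-r)\phi(p,q)]=0. \tag{7}$$

*Proof.* We use the filtration $\mathcal F$. For $\varphi\in\mathcal F_m$ and $P(\mathbf k)=0$, define
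$$\hat\varphi(\mathbf k)=\sum_{|K|=m-d}(\partial_K\varphi)\,\mathbf k^K.$$
Then $\widehat{D^J\varphi}=\mathbf k^J\hat\varphi$; for $D_y$ this uses $P(\mathbf k)=0$. If $\psi\in\mathcal F_{m'}$, then $\widehat{\varphi\psi}=\delta_{m0}\,\varphi\hat\psi+\delta_{m'0}\,\psi\hat\varphi$, with Kronecker deltas.

For an operator $B$ of degree $m$, put
$$B^0(\mathbf l)=\sum_{|J|=m}B_J\mathbf l^J,\qquad B^1(\mathbf k,\mathbf l)=\sum_J\hat B_J(\mathbf k)\,\mathbf l^J.$$
The two rules above and the Leibniz formula give
$$(BC)^1(\mathbf k,\mathbf l)=B^0(\mathbf k+\mathbf l)\,C^1(\mathbf k,\mathbf l)+B^1(\mathbf k,\mathbf l)\,C^0(\mathbf l).$$

Now regard $M$ as an operator of degree $n+4$. By inspection, $\partial_K\partial_{K'}L_J=0$ when $|K|+|K'|>4-d$. So only the factors $D^JQ$ are differentiated in forming $M^1$, and only the terms with $|K|=4-|J|-d$ contribute. Thus $M^1(\mathbf k,\mathbf l)=S_n(\mathbf k)L^1(\mathbf l,\mathbf k)$.

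Take $\mathbf k=\mathbf k(p,q)=(\xi_1,\eta_1,\tau_1)$ and $\mathbf l=\mathbf k(q,r)=(\xi_2,\eta_2,\tau_2)$. Since $P(\mathbf l)=P(\mathbf k+\mathbf l)=0$, identity (5) yields
$$L^1(\mathbf k,\mathbf l)S_n(\mathbf l)+L^1(\mathbf l,\mathbf k)S_n(\mathbf k)=\ell^1(\mathbf k,\mathbf l)S_n(\mathbf k+\mathbf l).$$

If $d=0$, put $\Omega=\eta_1\xi_2-\xi_1\eta_2=\omega\xi_1\xi_2(p-r)$. Then
$$\ell^1=g(\eta_1\xi_2^2+\eta_2\xi_1^2)+h'\xi_1\xi_2(\eta_1+\eta_2)=\Lambda\Omega,$$
$$L^1(\mathbf k,\mathbf l)=(\Lambda+\kappa\xi_1)\Omega,\qquad L^1(\mathbf l,\mathbf k)=(\Lambda-\kappa\xi_2)\Omega.$$
If $d=1$, then $\kappa=0$ and $L^1=\ell^1=f'\xi_1\xi_2(p-r)$. In either case, cancelling the common factor gives (7). ∎

*Proof of Theorem 1.* Suppose $n\ge4$. Fix $(y,t)$ with $S_n\ne0$, and fix $U$ with $\Lambda\not\equiv0$.

Each of $\xi,\eta,\tau$ has weight at most three and is divisible by $p-q$. Every monomial of $S_n$ contains at least two such factors. Hence
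$$\phi=(p-q)^m\chi,\qquad m\ge2,\qquad \chi(p,p)\not\equiv0 .$$
Differentiating (7) with respect to $r$ at $r=q$ gives
$$\Lambda|_{r=q}\;\phi_q=\kappa\phi. \tag{8}$$
Since $\phi_q$ vanishes to order exactly $m-1$ at $p=q$, the polynomial $\Lambda$ must vanish at $p=q=r$. This is impossible for $d=1$.

For $d=0$ it forces $g=-h'\neq0$, so $\kappa\in\{0,-3h'\}$. Eq. (8) becomes
$$h'\,[(p-q)\chi_q-m\chi]=\kappa\chi.$$
Setting $p=q$ gives $\kappa=-mh'$. Thus $m=3$ and $\chi_q=0$. Exchanging $p$ and $r$ shows that $\phi(q,p)$ also satisfies (7), so $\chi_p=0$ too. But $\phi$ is homogeneous of degree $n$, so $n=3$, a contradiction. ∎

We now specialize to Eq. (2), where $\kappa\in\{0,2a-b\}$. Put $c=b+\kappa$, $e=a-\kappa$ and $A=sU^2+aV$. Then
$$L=D_xD_t+D_x^4+\sigma D_y^2+AD_x^2+bUD_xD_y+(2sUU_x+cU_y)D_x+eU_xD_y,$$
and off the equation
$$LU=D_x\Delta,\qquad LV=D_y\Delta+\kappa(U_y^2-U_xV_y),\qquad Lw_t=D_t\Delta+\kappa I, \tag{9}$$
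where $I=U_yU_t-U_xV_t$.

Let $\mathcal K_n$ be the space of solutions of (4) that are homogeneous polynomials of weight $n$, with coefficients depending on $w$ alone. Define
$$Z^*=(a+b)w_t+(2a-b)\big(2U_{xx}+(a+b)UV+\tfrac23sU^3\big). \tag{10}$$

**Lemma 3.** *We have $\mathcal K_1=\langle U\rangle$. If $\kappa=0$, then $\mathcal K_2=\langle V\rangle$ and $\mathcal K_3=\langle w_t\rangle$. If $\kappa\neq0$, then $\mathcal K_2=0$, while $\mathcal K_3=\langle Z^*\rangle$ when $b^2=a^2+2s\sigma$ and $\mathcal K_3=0$ otherwise.*

*Proof.* By Lemma 1, a nonzero element of $\mathcal K_n$ has weighted order exactly $n$. It is therefore determined by $S_n$, which has constant coefficients. Together with (9), this settles $n=1$.

For $n=2$, write $\phi=c_1(p^2-q^2)+c_2(p-q)^2$. Dividing (7) by $(p-q)(q-r)$ gives
$$\kappa c_1(r-p)+c_2\,[(2\kappa-4a)q-(2b+\kappa)(p+r)]=0 .$$
The equalities $\kappa=2a=-2b$ are incompatible with $\kappa\in\{0,2a-b\}$ and $a\ne0$. So $c_2=\kappa c_1=0$.

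For $n=3$, write $\phi=c_1(p^3-q^3)+c_2(p-q)^3+c_3(p-q)(p^2-q^2)$. The same division gives
$$(p-r)\big\{c_2[(2\kappa-6a)q-(3b+\kappa)(p+r)]-\kappa c_1(p+q+r)\big\}+c_3\big\{\kappa(2q^2-p^2-r^2)-(p+2q+r)\Lambda\big\}=0 .$$
The two summands are odd and even under $p\leftrightarrow r$, so each vanishes. In the second, the coefficients of $pr$ and $pq$ give $bc_3=(a+b)c_3=0$, so $c_3=0$. The first gives $\kappa c_1=(2\kappa-6a)c_2$. If $\kappa=0$, then $c_2=0$ and $\mathcal K_3=\langle w_t\rangle$.

Let $\kappa=2a-b\neq0$. Up to a factor, a nonzero element of $\mathcal K_3$ is
$$Z=(a+b)w_t+2\kappa U_{xx}+z_2UV+z_3U^3+z_4UU_x.$$
The $z_i$ are constants, because $\partial_wZ\in\mathcal K_3$ has zero leading part. The reflection $(x,y,t,w)\mapsto-(x,y,t,w)$ preserves (4) and changes only the sign of $z_4$. Hence $z_4=0$.

Put
$$G=U_yU_{xxx}+2U_xU_{xxy}+3U_{xx}U_{xy},\qquad H=UU_xU_{xxx}+UU_{xx}^2+2U_x^2U_{xx},\qquad \Gamma=U(U_xV_y-U_y^2).$$
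From (9) and the Leibniz rule,
$$\begin{aligned}
LU_{xx}&=D_x^3\Delta-(a+b)G-6sH,\\
L(UV)&=(UD_y+VD_x+2U_y)\Delta-I+2G+2(b-a)\Gamma,\\
L(U^3)&=(3U^2D_x+6UU_x)\Delta+18H-6\sigma\Gamma .
\end{aligned} \tag{11}$$
On the equation, therefore,
$$LZ=[\kappa(a+b)-z_2](I-2G)+[18z_3-12\kappa s]H+[2(b-a)z_2-6\sigma z_3]\Gamma .$$
The monomials $U_xV_t$, $UU_{xx}^2$ and $UU_y^2$ show that the three brackets must vanish separately. This is equivalent to $Z=Z^*$ and $b^2=a^2+2s\sigma$. ∎

From now on, $Z=z_0w_t+z_1U_{xx}+z_2UV+z_3U^3$ denotes $w_t$ if $\kappa=0$, and $Z^*$ if $\kappa\ne0$.

**Lemma 4.** *For Eq. (2), the solutions of (4) are exactly the functions*
$$Q=T(t)Z+Y(y,t)V+X(x,y,t)U+\Phi(x,y,t), \tag{12}$$
*with $T=0$ when $\mathcal K_3=0$, that satisfy*
$$\begin{aligned}&X_x=\tfrac13T',\quad Y_y=\tfrac23T' &&\text{if }\kappa=0,\\ &Y=0,\quad bT'=0,\quad X_x=-aT' &&\text{if }\kappa\ne0,\end{aligned} \tag{13}$$
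*and*
$$\begin{aligned}
&\text{(i) } 2s\Phi_x+(b+e)X_y=0, &&\text{(ii) } c\Phi_x+2\sigma X_y+Y_t=0, &&\text{(iii) } \Phi_{xx}=0,\\
&\text{(iv) } e\Phi_y+X_t=0, &&\text{(v) } b\Phi_{xy}+X_{xt}+\sigma X_{yy}=0, &&\text{(vi) } \Phi_{xt}+\sigma\Phi_{yy}=0.
\end{aligned} \tag{14}$$

*Proof.* By Theorem 1 and Lemma 1, $Q=Q_3+Q_2+Q_1+Q_0$, with $Q_j$ homogeneous of weight $j$. Separate the explicit derivatives $\partial_x,\partial_y,\partial_t$ from the total ones, and in this proof let $D_x,D_y,D_t$ act only on the $w_J$. Then $L=\sum_{i=0}^4L_{(i)}$, where $L_{(i)}$ raises weight by $i$. The operator $L_{(4)}$ is $L$ with $x,y,t$ treated as parameters, and
$$\begin{aligned}
L_{(3)}&=L^x\partial_x, & L_{(2)}&=L^y\partial_y+(6D_x^2+A)\partial_x^2,\\
L_{(1)}&=D_x\partial_t+bU\partial_x\partial_y+4D_x\partial_x^3, & L_{(0)}&=\partial_x\partial_t+\partial_x^4+\sigma\partial_y^2,\\
L^x&=D_t+4D_x^3+2AD_x+bUD_y+2sUU_x+cU_y,\quad & L^y&=2\sigma D_y+bUD_x+eU_x .
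\end{aligned}$$
We split $LQ=0$ by weight.

*Weights 7 and 6.* Lemmas 1 and 3 give $Q_3=T(y,t)Z$, and then $Q_2=Y(x,y,t)V$ with $\kappa Y=0$.

*Weight 5.* With $Q_1=X(x,y,t,w)U$, the equation is $L_{(4)}Q_1+Y_xL^xV+T_yL^yZ=0$. Its part linear in the derivatives of $w$ is
$$Y_x(V_t+4V_{xxx})+2\sigma T_y(z_0V_t+z_1V_{xxx})=0.$$
Either $(z_0,z_1)=(1,0)$, or $Y=0$ and $z_1\ne0$. In both cases $Y_x=T_y=0$. Lemma 3 then gives $X_w=0$.

*Weight 4.* With $Q_0=\Phi$, the equation is $L_{(4)}\Phi+X_xL^xU+Y_yL^yV+T'D_xZ=0$. The coefficient of $Uw_t$ gives $\Phi_{ww}=0$. Put $\rho=2Y_y$ and eliminate $V_y$. The coefficients of $U_t$, $U_{xxx}$, $U^2U_x$, $VU_x$ and $UU_y$ give
$$X_x+z_0T'=\rho,\qquad 4X_x+z_1T'=\rho,\qquad 4sX_x+3z_3T'+2s\Phi_w=s\rho,$$
$$2aX_x+eY_y+z_2T'+e\Phi_w=a\rho,\qquad (b+c)X_x+bY_y+z_2T'+c\Phi_w=b\rho .$$
The first two equations are equivalent to (13). Given (13), the other three reduce to $s\Phi_w=e\Phi_w=c\Phi_w=0$. Since $e=a$ or $c=2a$, this means $\Phi_w=0$.

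*Lower weights.* At weight 3, the coefficients of $UU_x$ and $U_y$ give (i) and (ii). Weight 2 gives (iii) and (iv), weight 1 gives (v), and weight 0 gives (vi). ∎

Below, $F_1,\dots,F_4$ are arbitrary functions of $t$, and
$$\Theta=a(a+b)+2s\sigma=a^2(1-\gamma+2\beta\lambda).$$

**Theorem 2.** *The symmetry characteristics of Eq. (2) are spanned by*
$$F_1,\qquad aF_2U-F_2'y,\qquad V,\qquad w_t,\qquad 3tw_t+2yV+xU,\qquad (a+b)x-2syU+\big(4s\sigma-b(a+b)\big)tV,$$
*together with*
$$\begin{aligned}
&F_3'(\sigma x+ayU)-\tfrac12F_3''y^2-\sigma(2a+b)F_3V &&\text{if }\Theta=0,\\
&x+atV &&\text{if }s=a+b=0,\\
&3F_4w_t+F_4'(2yV+xU)-F_4''\Big(\frac{y^2U}{2\sigma}+\frac{xy}{a}\Big)+\frac{F_4'''y^3}{6a\sigma} &&\text{if }\Theta=b=0 .
\end{aligned}$$

*Proof.* Here $(c,e)=(b,a)$ and $Y=\frac23T'y+Y_0(t)$. Equation (iv) gives $\Phi_{xy}=-T''/(3a)$. Equation (v) and the $y$-derivative of (ii) give $bT''=0$ and $X_{yy}=-T''/(3\sigma)$. The $y$-derivative of (i) then gives $\Theta T''=0$. By (iii) and (iv),
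$$X=\frac{T'x}3-\frac{T''y^2}{6\sigma}+X_1y+X_0,\qquad \Phi=\Phi_1x-\frac{T''xy}{3a}+\frac{T'''y^3}{18a\sigma}-\frac{X_1'y^2}{2a}-\frac{X_0'y}{a}+\Phi_0,$$
where $X_i,\Phi_i$ depend only on $t$. What remains of (14) is
$$Y_0'=-b\Phi_1-2\sigma X_1,\qquad a\Phi_1=\sigma X_1+C,\qquad \Theta X_1+2sC=0,$$
with $C$ constant. If $\Theta\ne0$, then $(\Phi_1,X_1)$ is a constant multiple of $(a+b,-2s)$. If $\Theta=0$, then $X_1$ is arbitrary and $sC=0$. This gives the list. ∎

The first six entries are the symmetries of [1], in a form that stays valid when the denominator $\gamma^2-\gamma-4\beta\lambda$ used there vanishes. The three exceptional entries do not appear in [1]. The case $\Theta=b=0$ is the integrable potential modified KP equation [11].

## 3. Reductions and exact solutions of the extended (2+1)-dimensional Jaulent–Miodek equation

Theorem 2 and Lemma 3 each single out a relation among the coefficients. Both relations lead to solutions that are not travelling waves.

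**Case 1.** Let $2\beta\lambda=\gamma-1$, that is, $\Theta=0$. For any function $\theta(t)$, the exceptional symmetry suggests the form
$$w=W(z,t)+\frac{\sigma\theta}{a}x-\frac{\theta'}{2a}y^2+\frac{s\sigma^2\theta^2}{a^3}y,\qquad z=x+\theta(t)y. \tag{15}$$
Substitution into Eq. (2) gives
$$\Delta=W_{zt}+W_{zzzz}+sW_z^2W_{zz}+\frac{\Theta\theta}{a}\Big(W_z+\frac{\sigma\theta}a\Big)W_{zz}.$$
So (15) is a solution whenever $W_z$ solves the modified KdV equation. For example, if $s>0$, then $W=2\sqrt{6/s}\,\arctan e^{pz-p^3t}$ gives a front whose direction varies arbitrarily with time.

**Case 2.** Let $2\beta\lambda=\gamma^2-1$, that is, $b^2=a^2+2s\sigma$. Consider the Cole–Hopf substitution
$$w=k\ln\psi,\qquad \psi_y=\mu\psi_{xx},\qquad \psi_t=\nu\psi_{xxx},\qquad k\ne0.$$
With $\zeta=\psi_x/\psi$, we find for arbitrary coefficients that
$$\begin{aligned}\Delta/k={}&(\nu+1+\sigma\mu^2)\zeta_{xxx}+(3\nu+4\sigma\mu^2+bk\mu)\zeta\zeta_{xx}+(3\nu+2\sigma\mu^2+ak\mu)\zeta_x^2\\&+\big(3\nu+4\sigma\mu^2+sk^2+(a+2b)k\mu\big)\zeta^2\zeta_x .\end{aligned}$$
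This vanishes identically if and only if
$$\nu=-1-\sigma\mu^2,\qquad sk^2=-6,\qquad (a+b)k\mu=6,\qquad (a-b)k=2\sigma\mu. \tag{16}$$
System (16) has a real solution exactly when $s<0$ and $b^2=a^2+2s\sigma$. In that case every nonzero finite positive measure $\varrho$ of compact support gives a global smooth solution of Eq. (1):
$$u=\delta y+k\ln\int e^{px+\mu p^2y-\alpha\nu p^3t}\,d\varrho(p). \tag{17}$$
Measures of finite support give multiple kinks, of the kind found for particular models in [3,4].

## 4. Conservation laws

A local conservation law is a relation $D_tC^1+D_xC^2+D_yC^3=0$ that holds on the equation. It is trivial if, on the equation, the vector $(C^1,C^2,C^3)$ agrees with one whose divergence vanishes identically. Conservation laws are counted modulo trivial ones.

We may write the $C^i$ in internal coordinates. Off the equation we then have
$$D_tC^1+D_xC^2+D_yC^3=\sigma^{-1}\sum_{i,j}\big(\partial_{(i,1,j)}C^3\big)\,D_x^iD_t^j\Delta .$$
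Integration by parts in $x$ and $t$ gives an equivalent vector whose divergence is $Q\Delta$, where the *multiplier* $Q$ depends only on internal coordinates.

Let $\mathsf E$ be the Euler operator and $\ell_Q$ the linearization of $Q$. A function $Q$ is a multiplier if and only if
$$\mathsf E(Q\Delta)=\ell^*Q+\ell_Q^*\Delta=0$$
identically [12]. In particular, every multiplier is an adjoint symmetry. Theorem 1 now gives the following.

**Corollary 1.** *Every local conservation law of Eq. (3) has a multiplier of weighted order at most three.*

Eq. (2) is analytic and has Kovalevskaya form with respect to $x$. For such an equation, a conservation law is trivial if and only if its multiplier vanishes on solutions [12, Theorem 4.26]. Its conservation laws thus correspond bijectively to the multipliers in internal coordinates.

**Theorem 3.** *Let $\alpha\lambda\neq0$. In the variables of Eq. (2), the multipliers of all local conservation laws of Eq. (1), of any order, are spanned by the entries of those rows below whose conditions hold. Here $Z^*$ is given by (10).*

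| Row | Condition | Multipliers |
|---|---|---|
| 1 | none | $F_1,\quad U,\quad F_2'y+(a-b)F_2U$ |
| 2 | $\gamma=-2$ | $V,\quad w_t,\quad 3ax-2syU+(4s\sigma-6a^2)tV$ |
| 3 | $2\beta\lambda=-1-2\gamma$ | $\sigma x-ayU$ |
| 4 | $2\beta\lambda=\gamma^2-1$ | $Z^*$ |
| 5 | $\gamma=-1,\ 2\beta\lambda=1$ | $2\sigma xy-ay^2U$ |
| 6 | $\gamma=-2,\ 2\beta\lambda=-3$ | $F_3'(\sigma x+ayU)-\frac12F_3''y^2-4a\sigma F_3V$ |
| 7 | $\gamma=0,\ 2\beta\lambda=-1$ | $F_3(\sigma x-ayU)-\frac12F_3'y^2,\quad F_4Z^*-aF_4'xU+F_4''\big(\frac{a}{2\sigma}y^2U-xy\big)+\frac{1}{6\sigma}F_4'''y^3$ |

*Proof.* We apply Lemma 4 with $\kappa=2a-b$, so that $L=\ell^*$.

First we decide which adjoint symmetries are multipliers. When $Z\in\mathcal K_3$, formulas (9) and (11) give, off the equation,
$$LZ=(\ell_Z+2z_2U_y+6z_3UU_x)\Delta=-\ell_Z^*\Delta .$$
For $Q$ as in Lemma 4, the terms of weight four in $LQ$ add up to $\rho\Delta$, where $\rho=X_x+z_0T'$. The terms of lower weight vanish identically. Hence
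$$\ell^*Q=-T\ell_Z^*\Delta+YD_y\Delta+XD_x\Delta+\rho\Delta,$$
$$\ell_Q^*\Delta=T\ell_Z^*\Delta-z_0T'\Delta-D_y(Y\Delta)-D_x(X\Delta).$$
Adding these gives $\mathsf E(Q\Delta)=-Y_y\Delta$. So $Q$ is a multiplier if and only if $Y_y=0$.

**Case 1:** $b=2a$. Then $\kappa=0$, and the multipliers are the functions of Theorem 2 with $T'=0$. Since $b\ne0$ and $a+b\neq0$, they form rows 1, 2 and 6. If rows 3 and 4 apply, they are contained in row 2.

In the remaining cases $\kappa\ne0$ and $Y=0$, so every adjoint symmetry is a multiplier. Put
$$\Xi=2s\sigma+a^2-2ab=a^2(2\beta\lambda+1+2\gamma).$$
Equations (ii), (iv) and (i) of (14) become
$$\sigma X_y=-a\Phi_x,\qquad X_t=(a-b)\Phi_y,\qquad \Xi\,\Phi_x=0, \tag{18}$$
and they imply (v). A constant $T$ gives row 4. A nonconstant $T$ requires $b=0$ and $b^2=a^2+2s\sigma$, that is, $b=\Xi=0$.

**Case 2:** $\Xi\ne0$. Then $\Phi_x=X_x=X_y=0$, and (vi) gives $\Phi=F_1+F_2'y$. By (18), $X=(a-b)F_2+\text{const}$. This is row 1.

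**Case 3:** $\Xi=0$, $b\neq0$. Again $X_x=0$. Cross-differentiation in (18) gives
$$-a\Phi_{xt}=\sigma(a-b)\Phi_{yy},\qquad (a-b)\Phi_{xy}=0.$$
With (vi), the first relation gives $b\Phi_{yy}=0$, so $\Phi_{yy}=\Phi_{xt}=0$. By (iii),
$$\Phi=F_1+F_2'y+C_1x+C_2xy,\qquad (a-b)C_2=0,$$
with constants $C_1,C_2$. Then (18) determines $X$ up to a constant. This gives rows 1 and 3, and row 5 when $a=b$.

**Case 4:** $\Xi=b=0$. Now $a\Phi_x=-\sigma X_y$ and $a\Phi_y=X_t$. These are compatible exactly when $\sigma X_{yy}=-X_{xt}=aT''$, that is, when
$$X=-aT'x+\frac{aT''}{2\sigma}y^2-aF_3y+aF_2 .$$
They determine $\Phi$ up to $F_1$, and (iii) and (vi) follow from them. With $T=F_4$ we obtain rows 1 and 7, which contain rows 3 and 4. ∎

The multiplier in row 5 does not appear in the classification [7, Proposition 3.1]. Its conserved vector is
$$\begin{aligned}
C^1&=2\sigma xyU-\tfrac a2y^2U^2,\\
C^2&=2\sigma xy\big(U_{xx}+\tfrac s3U^3+aUV\big)-2\sigma yU_x-ay^2\big(UU_{xx}-\tfrac12U_x^2+\tfrac s4U^4+\tfrac a2U^2V-\tfrac\sigma2V^2\big),\\
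C^3&=2\sigma^2x(yV-w)-ay^2\big(\sigma UV+\tfrac a6U^3\big).
\end{aligned}$$
This can be checked independently of the theorem. For $b=a$, differentiation gives
$$D_tC^1+D_xC^2+D_yC^3=(2\sigma xy-ay^2U)\Delta+\tfrac13(2s\sigma-a^2)\,yU^3,$$
and the last term vanishes when $2\beta\lambda=1$. For $s\ne0$, the other rows correspond to families found in [7], where conserved vectors are given.

**Remark 1.** The third-order multiplier $Z^*$ occurs under the same relation as the Cole–Hopf reduction of Section 3, and its density shows the connection. Put
$$\mathcal E=\tfrac32(b-a)U_x^2-\frac{a+b}{2\sigma}\Big(\sigma V+\frac{b-a}2U^2\Big)^2 .$$
Under the condition of row 4, $\mathsf E(\mathcal E)=(a+b)\Delta-D_xZ^*$. Hence the terms of $Z^*\Delta-D_t\mathcal E$ that contain $t$-derivatives form a spatial divergence. The remaining terms have zero Euler derivative, so they do too. Thus $\mathcal E$ is a conserved density for $Z^*$.

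The expressions $U_xV$ and $U^2U_x$ are spatial divergences. For $s<0$, relations (16) therefore make $\mathcal E$ equivalent to
$$-\frac{(a+b)\sigma k^2}{2}\Big(\frac{\psi_y-\mu\psi_{xx}}{\psi}\Big)^2,\qquad \psi=e^{w/k}.$$
This density has one sign and vanishes on all the solutions (17).

**Remark 2.** Row 4 shows that the bound in Corollary 1 is attained. Neither hypothesis on Eq. (3) can be dropped. Its linear members have the multipliers $D_x^{2n+1}w$ for all $n$. If $\sigma=0$ and $b=a$, then Eq. (2) reads $D_x\mathcal I=0$, where $\mathcal I=w_t+U_{xx}+\frac s3U^3+aUV$, and $D_y^{2n}\mathcal I$ is a multiplier for all $n$.

## 5. Conclusion

Every local conservation law of a nonlinear equation of the form (3) has a multiplier of weighted order at most three. For the extended (2+1)-dimensional Jaulent–Miodek equation with $\alpha\lambda\ne0$, this bound leads to all local solutions of the adjoint equation and to the complete list of conservation laws in Theorem 3. The cases depend only on $\gamma$ and $\beta\lambda$.

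The degenerate equations with $\alpha\lambda=0$ and nonlocal conservation laws are not classified here. Remark 2 shows that the answer for $\lambda=0$ must take a different form.
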